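\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,tikz}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The Exact Edge Density of RAC Graphs with~One~Bend~per~Edge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A graph is \emph{$1$-bend RAC} if it has a polyline drawing with at most one bend per edge in which all crossings are at right angles. The maximum number of edges of such a graph on $n$ vertices was known to be at most $5.5n-11$ and, for infinitely many $n$, at least $5.5n-72$.

We determine this maximum exactly: it equals $\lfloor 5.5n\rfloor-12$ for every $n\ge 32$. The upper bound holds for all $n\ge3$. It allows adjacent edges to cross, and pairs of edges to cross more than once.
\end{abstract}

\section{Introduction}

Right-angle-crossing drawings were introduced by Didimo, Eades and Liotta~\cite{DEL} and are among the main models of graph drawing beyond planarity; see~\cite{survey}. In a \emph{$b$-bend RAC drawing}, every edge is a polyline with at most $b$ bends and edges cross only at right angles. Graphs with such a drawing are called \emph{$b$-bend RAC}. Throughout, these graphs have no loops or parallel edges.

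For $b=0$, the tight bound on the number of edges is $4n-10$, while for $b=3$ every graph can be drawn~\cite{DEL}. For $b=2$, T\'oth~\cite{Toth} proved an upper bound of $20n-24$, and there are graphs with $10n-46$ edges~\cite{apRAC}.

For $b=1$, Arikushi et al.~\cite{AFKMT} proved an upper bound of $6.5n-13$ and a lower bound of $4.5n-O(\sqrt n)$. Angelini, Bekos, F\"orster and Kaufmann~\cite{ABFK18} improved these to $5.5n-11$ and $5n-10$. The journal version of their paper~\cite{ABFK20} settles the leading coefficient by an infinite family with $5.5n-72$ edges. Kaufmann et al.~\cite{density} showed that $5n-10$ is the tight bound for connected non-homotopic drawings. For unrestricted drawings, a gap of $61$ edges remained.

\medskip\noindent\textit{Our contribution:} We close this gap by improving both bounds. In Section~\ref{sec:upper} we prove that a $1$-bend RAC graph with $n\ge3$ vertices has at most $\lfloor5.5n\rfloor-12$ edges. In Section~\ref{sec:lower} we construct a graph with exactly this many edges for every $n\ge32$. Both proofs are self-contained. The upper bound develops the charging technique of~\cite{ABFK18,AFKMT}, which we recall in Section~\ref{sec:overview}. Section~\ref{sec:conclusions} lists open questions.

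\section{Overview of the Technique}\label{sec:overview}

As usual, edges are simple arcs that avoid all other vertices. Two edges meet only in common endpoints and in finitely many proper crossings, none of which is at a bend. The crossings cut the edges into \emph{pieces}. A piece of a crossed edge that ends at a vertex is a \emph{leg}. The components of the complement of the drawing are its \emph{cells}.

Suppose that the drawing is connected as a point set. We traverse the boundary of a cell $c$ with $c$ on the left, and meet \emph{sides} (directed pieces) and \emph{corners} alternately. Let $s(c)$ be the number of corners. A corner lies either at a vertex or at a crossing, where its angle is $\pi/2$. The \emph{rotation} $\rot(a)$ of a side $a$ is the sum of the signed turning angles at its bends. The side is \emph{convex} if $\rot(a)>0$ and \emph{concave} if $\rot(a)<0$. The two sides of a piece have opposite rotations, and we write $\kappa(a)=-\rot(a)$. The total turning along the boundary of $c$ is
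\begin{equation}\label{eq:angle}
\sum_{\text{sides }a}\rot(a)+\sum_{\text{corners}}(\pi-\text{angle})=
\begin{cases}2\pi&\text{if $c$ is bounded,}\\-2\pi&\text{if $c$ is unbounded.}\end{cases}
\end{equation}

Arikushi et al.~\cite{AFKMT} give a cell the charge $s(c)-4$ and let convex bends pay for negative charges. Angelini et al.~\cite{ABFK18} refine this count inside each face of the crossing-free subgraph. Their bound leaves no slack in a hexagonal face with eight chords. We use both ideas. The new step is to show that the unbounded cell always causes a loss.

To reroute edges freely, we work in a larger class. A polyline drawing with right-angle crossings is \emph{relaxed} if on every crossed edge at most one piece has nonzero rotation, and this rotation lies in $(-\pi,\pi)$. Uncrossed edges are unrestricted. Every $1$-bend RAC drawing is relaxed. In a relaxed drawing, each crossed edge has at most one convex side and at most one concave side.

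\section{A Tight Upper Bound}\label{sec:upper}

Suppose that some graph with $n\ge3$ vertices and more than $5.5n-12$ edges has a relaxed drawing. Choose such a graph $G$ and drawing $\Gamma$ with the fewest vertices, then the most edges, and then the fewest crossings. We derive a contradiction.

\begin{lemma}\label{lem:normal}
(i) $\Gamma$ is connected. (ii) Any two distinct vertices on the boundary of a cell are joined by an uncrossed edge. (iii) Every bounded cell has at least three corners, and the unbounded cell has at least two.
\end{lemma}
\begin{proof}
(i) Otherwise $G$ is a disjoint union of two graphs with $n_1,n_2\ge1$ vertices. If $n_1\ge3$, then by minimality $G$ has at most $(5.5n_1-12)+5.5n_2$ edges, and similarly if $n_2\ge3$. If $n_1,n_2\le2$, then $G$ has at most two edges. Each case contradicts the choice of $G$.

(ii) Otherwise we could add an edge inside the cell, or reroute a crossed edge through it. The drawing would stay relaxed.

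(iii) No cell has just one corner, since edges are simple arcs. Suppose that a bounded cell has two corners. They are not both at vertices, as $G$ is simple and $n\ge3$. So its sides lie on two crossing edges $e,e'$. Let $\rho,\rho'$ be their rotations.

If one corner is at a vertex $v$ and has angle $\theta$, then $\rho+\rho'=\pi/2+\theta$ by Eq.~\ref{eq:angle}. Say $\rho>0$. Reroute $e$ from $v$ closely along the side on $e'$, outside the cell, and rejoin $e$ just beyond the crossing. The new part has rotation arbitrarily close to $\pi/2-\rho'=\rho-\theta\in(-\pi/2,\pi)$.

If both corners are crossings, then $\rho+\rho'=\pi$, so $\rho>0$. Reroute $e$ along the outside of the side on $e'$, avoiding both crossings. The new part has rotation $\pi/2-\rho'+\pi/2=\rho$.

In both cases the other pieces of $e$ have rotation $0$. We obtain a relaxed drawing with fewer crossings, a contradiction.\qed
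\end{proof}

A cell is \emph{narrow} if at most one of its corners is at a vertex, and \emph{wide} otherwise. All sides of a narrow cell lie on crossed edges. A \emph{triangle} is a bounded narrow cell with three corners. If it has a vertex corner of angle $\theta$, then it consists of two legs and a \emph{base}, and its rotations sum to $\theta$. Otherwise they sum to $\pi/2$. So every triangle has a convex side, and we let it \emph{claim} one. The unclaimed convex sides of crossed edges are \emph{spare}.

We find spare sides by following bends around a vertex, in the spirit of the treatment of lenses in~\cite{AFKMT}. Let $a$ be a concave side of a cell that is not a triangle, and suppose that $a$ lies on a leg at $v$. Cross this leg. We enter the next cell through a convex side. If this side is spare, we stop. Otherwise we are in a triangle that claims it. We cross the other leg of the triangle if that side is concave, and stop if it is not. We continue in this way; the walk stops at the latest on returning to its first cell.

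The triangles entered through their claimed sides form the \emph{fan} of $a$. Let $\varphi(a)$ be the sum of their angles at $v$. The fan is \emph{open} if the walk stops at a spare side, and \emph{closed} otherwise. To a side on a leg that is not concave we assign an empty closed fan.

\begin{lemma}\label{lem:fan}
Distinct fans share no triangle, and distinct open fans end at distinct spare sides. At most one base $b$ in the fan of $a$ is concave. If the fan is closed, then
\[
\kappa(a)\le\varphi(a)+\kappa(b)\ \text{ if $b$ exists,}\qquad \kappa(a)\le\varphi(a)\ \text{ otherwise.}
\]
No base is concave if the side that meets $a$ at its crossing corner is concave.
\end{lemma}
\begin{proof}
A walk can be traced back uniquely from any side through which it enters a cell, because each triangle claims only one side. This gives the first assertion.

Let $g$ be the edge that crosses the leg of $a$. The bases of the fan lie on consecutive pieces of $g$, and the side meeting $a$ at the crossing also lies on $g$. At most one of all these sides is concave. Finally, add up the rotations in the triangles of a nonempty closed fan. The sum is $\varphi(a)$. The first leg contributes $\kappa(a)$, the shared legs cancel, and the last leg contributes a nonnegative amount.\qed
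\end{proof}

Next we define a plane skeleton. The vertex corners cut the boundary of a wide cell into \emph{links}. A link either is a side of an uncrossed edge or passes through a crossing. Next to each link of the second kind, we draw an \emph{auxiliary} curve inside the cell between its two vertex corners. There is one exception. In a cell with only two links, we draw a single curve if both links pass through crossings, and no curve otherwise.

The vertices, the uncrossed edges and the $h$ auxiliary curves form a plane multigraph $G_0$, possibly with loops. Wide cells are now divided into regions of two kinds. An \emph{empty face} is a disk bounded by at least three sides of $G_0$. A \emph{boundary region} is bounded by one side of $G_0$ and one link with crossings. Every other face of $G_0$ consists of crossed edges, narrow cells, and one boundary region for each of its sides.

For a face $f$ of $G_0$, let $\ell(f)$ be the total length of its boundary walks. Let $b(f)$ be the number of its boundary components, including isolated vertices, and let $m(f)$ be the number of crossed edges in $f$. Put
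\[
\delta(f)=\tfrac94\ell(f)+\tfrac{11}2\bigl(b(f)-2\bigr)-m(f),\qquad
w(f)=2\ell(f)+4b(f)-8-m(f).
\]
Euler's formula reads $n-|E(G_0)|+\sum_f(2-b(f))=2$. Together with $\sum_f\ell(f)=2|E(G_0)|$, it yields
\begin{equation}\label{eq:total}
5.5n-11-|E(G)|=h+\sum_f\delta(f).
\end{equation}

\begin{lemma}\label{lem:face}
Every nonempty face $f$ of $G_0$ has $w(f)\ge0$. If $w(f)=0$, then $f$ contains no spare side, all its narrow cells are bounded, and the link of each of its boundary regions has exactly one crossing corner.
\end{lemma}
\begin{proof}
Write $\ell,b,m$ for the parameters of $f$. Let $f$ contain $x$ crossings and $q$ narrow cells. Let its boundary regions have $\ell+y$ crossing corners in total, so that $y\ge0$. The face is partitioned into $x$ points, $m+2x$ open arcs and $q+\ell$ open disks on the sphere. Hence $x-(m+2x)+q+\ell=2-b$. The narrow cells have $4x-\ell-y$ crossing corners and $2m-\ell$ vertex corners. Combining these counts gives
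\[
w(f)=m+y+\sum_{c\subset f\text{ narrow}}\bigl(s(c)-4\bigr).
\]
Let $\sigma$ be the number of spare sides in $f$. Then $m$ is at least $\sigma$ plus the number of triangles in $f$. Put
\[
D=\sigma+y+\sum_{c\subset f\text{ narrow, bounded}}\max\{s(c)-4,0\}.
\]
If all narrow cells in $f$ are bounded, then $w(f)\ge D$ and we are done.

Otherwise $w(f)\ge D+s-4$, where $s$ is the number of corners of the unbounded cell. We show that $D\ge5-s$, so that $w(f)\ge1$. We may assume $s\le4$. Let $\kappa_1,\dots,\kappa_s<\pi$ be the values of $\kappa$ on the sides of this cell. Without a vertex corner, Eq.~\ref{eq:angle} would give $\sum\kappa_i=2\pi+s\pi/2\ge s\pi$, which is impossible. So the cell has a corner at a vertex $v$, say between sides $s$ and $1$. Let $\varphi$ be the sum of all other angles at $v$. Then
\[
\kappa_1+\dots+\kappa_s=\varphi+(s+1)\pi/2.
\]

\emph{Case $s=4$.} If the fans of sides $1$ and $4$ were both closed, Lemma~\ref{lem:fan} would give $(\kappa_1+\kappa_2)+(\kappa_3+\kappa_4)<2\pi+\varphi$. Hence $\sigma\ge1$.

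\emph{Case $s=3$.} Every $\kappa_i$ exceeds $\varphi$. By Lemma~\ref{lem:fan}, the fans of sides $1$ and $3$ are open, so $\sigma\ge2$.

\emph{Case $s=2$.} Both $\kappa_i$ exceed $\pi/2+\varphi$, so both fans are open and $\sigma\ge2$. We need one more unit. Let $g$ be the edge containing side $2$. It starts at $v$, and all its later pieces have rotation $0$. The fan of side $1$ moves along $g$ away from $v$; let $\varphi_1$ be its angle. It ends at a spare side of rotation $\tau=\kappa_1-\varphi_1$ in a cell $c$, which is bounded because it has a convex side. The next side of $c$ lies on $g$ and has rotation $0$.

If $c$ is wide, the link containing these two sides has at least two crossing corners. Otherwise both endpoints of $g$ would lie on $c$, contrary to Lemma~\ref{lem:normal}(ii). Thus $y\ge1$. If $c$ is narrow and $s(c)\ge5$, it contributes to $D$ directly.

In the remaining cases, let $\theta\le\varphi-\varphi_1$ be the angle of $c$ at $v$. If $s(c)=3$, its third side has rotation $\theta-\tau<0$. Then $c$ claims the side through which we entered, a contradiction. If $s(c)=4$, its last two sides $a_3,a_4$ satisfy
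\[
\kappa(a_3)+\kappa(a_4)=\tau+\pi/2-\theta>\pi+(\varphi-\varphi_1-\theta).
\]
So $a_3$ is concave and $\kappa(a_4)>\varphi-\varphi_1-\theta\ge\varphi(a_4)$. By Lemma~\ref{lem:fan}, the fan of $a_4$ ends at a third spare side.\qed
\end{proof}

\begin{lemma}\label{lem:tight}
We have $h=0$. Every face $f$ of $G_0$ is nonempty and satisfies $b(f)=1$, $\ell(f)\ge6$ and $w(f)=0$.
\end{lemma}
\begin{proof}
An empty face has $\delta\ge5/4$. A nonempty face has $\delta=\ell/4+3b/2-3+w$, with $w\ge0$.

If $b\ge3$, or if $b=2$ and $\ell\ge3$, this gives $\delta\ge3/4$. Let $b=2$ and $\ell\le2$. Two crossing edges need at least three vertices, so $\ell=2$ and the face has exactly three vertices. Then $m\le3$ and $\delta\ge3/2$.

Let $b=1$ and $\ell\le5$. By Lemma~\ref{lem:normal}(ii), no crossed edge joins consecutive boundary vertices. Hence either $\ell=4$ and $m\le2$, or $\ell=5$ and $m\le5$. Again $\delta\ge3/4$. Finally, if $b=1$ and $\ell\ge6$, then $\delta=(\ell-6)/4+w\ge w$.

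The left-hand side of Eq.~\ref{eq:total} is a multiple of $1/2$ and is less than $1$. So it is at most $1/2$, and the lemma follows.\qed
\end{proof}

In particular, $\Gamma$ has no spare side. Thus a cell with a convex side on a crossed edge is a triangle, and it has no other convex side.

\begin{lemma}\label{lem:base}
A concave base $b$ in a fan has $\kappa(b)=\pi/2$.
\end{lemma}
\begin{proof}
Let $T$ be its triangle, with vertex $v$. Let the claimed leg of $T$ lie on $e$, the other leg on $e'$, and $b$ on $g$. The cell $T'$ across $b$ has a convex side, so it is a triangle with sides on $g,e,e'$. Its third corner is a crossing, since $e$ and $e'$ are not parallel edges. Its side on $e$ has rotation $0$. If the same holds for its side on $e'$, then $\kappa(b)=\pi/2$.

Otherwise the side on $e'$ is concave. The cell across it is a triangle $T''$ whose other sides lie on $e$ and $g$ and have rotation $0$. If the third corner of $T''$ is a crossing, its side on $e'$ has rotation $\pi/2$. Then $\kappa(b)=\pi$, which is impossible. So that corner is at a common endpoint $z\ne v$ of $e$ and $g$. Consider the crossing of $e'$ and $g$ shared by $T,T',T''$. The fourth corner at this crossing belongs to a cell incident to both $v$ and $z$. As $e=vz$ is crossed, this contradicts Lemma~\ref{lem:normal}(ii).\qed
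\end{proof}

By Lemmas~\ref{lem:face} and~\ref{lem:tight}, the unbounded cell is wide, and every wide cell is bounded by one uncrossed edge and two legs. Let $uv$ be the uncrossed edge of the unbounded cell. Across $uv$ lies a bounded wide cell. Let $\Phi$ be the sum of all angles at $u$ and $v$ outside these two cells. Add Eq.~\ref{eq:angle} for the two cells. The rotations of $uv$ cancel, and the four sides $a_1,\dots,a_4$ on legs satisfy
\[
\kappa(a_1)+\dots+\kappa(a_4)=\pi+\Phi.
\]

All four fans are closed. For the two sides $a,a'$ belonging to one cell, we have $\kappa(a)+\kappa(a')\le\pi/2+\varphi(a)+\varphi(a')$. Indeed, if both are concave, then neither fan has a concave base by Lemma~\ref{lem:fan}. If at most one is concave, Lemmas~\ref{lem:fan} and~\ref{lem:base} give the inequality.

It follows that $\sum_i\varphi(a_i)\ge\Phi$. So all other corners at $u$ and $v$ belong to triangles, and $uv$ is the only uncrossed edge at $u$ and at $v$. Then $G_0$ has a boundary walk of length $2$, contrary to Lemma~\ref{lem:tight}. Hence $G$ does not exist, and we have proved the following.

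\begin{theorem}\label{thm:upper}
A $1$-bend RAC graph with $n\ge3$ vertices has at most $\lfloor5.5n\rfloor-12$ edges.
\end{theorem}

\section{A Matching Lower Bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For every $n\ge32$, there is a $1$-bend RAC graph with $n$ vertices and exactly $\lfloor5.5n\rfloor-12$ edges.
\end{theorem}

The proof occupies this section. We surround a heptagon with ten chords by a spiral of hexagons with eight chords each. A ring of five more hexagons reduces the boundary to a pentagon, whose five chords are drawn outside. Hexagons with eight chords are the equality case of~\cite{ABFK18} and, to our knowledge, also underlie the construction in~\cite{ABFK20}. Our contribution is to close up such a tiling at the least possible cost.

\subsubsection*{Spikes and notches.}
Consider a plane straight-line graph whose faces are bounded by simple polygons. For each face $f$ and each side of $f$, we specify an \emph{apex} off the line of that side. The triangle spanned by the side and the apex is a \emph{notch} if it points into $f$, and a \emph{spike} otherwise. The notches of $f$ must lie in $f$ and have disjoint interiors.

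To \emph{shrink} a notch is to move its apex to an interior point. To \emph{enlarge} a spike is to move its apex so that the old apex becomes interior. We say that $f$ \emph{carries} a set of chords if the following holds whenever all notches are shrunk and all spikes are enlarged. The chords have a $1$-bend RAC drawing that, apart from its endpoints, avoids the notches and lies in the interior of the union of $f$ and its spikes. A spike \emph{fits} if the face across its side has a notch there that contains the apex of the spike in its interior.

\begin{lemma}\label{lem:glue}
If all spikes fit, then the plane graph together with the chords carried by its faces has a $1$-bend RAC drawing.
\end{lemma}
\begin{proof}
Shrink and enlarge so slightly that all spikes still fit. Redraw every edge that has a spike with one bend, at the apex of the enlarged spike. The graph remains plane, and the chords of each face lie inside the corresponding new face.\qed
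\end{proof}

\subsubsection*{The building blocks.}
A \emph{frame} is a positively oriented Cartesian coordinate system with the standard origin. It is given by the direction $\chi$ of its $x$-axis. A \emph{tile} is a hexagon $W,S,U,E,V,N$ with a frame in which
\begin{equation}\label{eq:tile}
\begin{gathered}
x_W<x_N<x_S<x_U<x_V<x_E,\\
y_S<y_U<y_E<y_W<\min\{y_N,y_V\},
\end{gathered}
\end{equation}
and either $y_N<y_V$ (\emph{type I}) or $y_V<y_N$ (\emph{type II}). The chain $WSUE$ lies below the chain $WNVE$, so a tile is a simple counterclockwise polygon.

A tile has two spikes. The apex for $WS$ is the point where the line through $S$ and $(x_W,y_U)$ meets $y=y_E$. In type I, the apex for $VN$ is the point where the line through $N$ and $(x_S,y_V)$ meets $x=x_U$. In type II, it is the point where the line through $V$ and $(x_U,y_N)$ meets $x=x_S$. The other four sides have notches with the following apexes.
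\[
\begin{array}{l|cccc}
&SU&UE&EV&NW\\\hline
\text{type I}&(x_S,y_U)&(x_V,y_E)&(x_V,y_N)&(x_N,y_W)\\
\text{type II}&(x_S,y_U)&(x_V,y_E)&(x_V,y_W)&(x_N,y_V)
\end{array}
\]

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.55]
\foreach \sh/\yn/\yv in {0/4/5,10/5/4}{
\begin{scope}[xshift=\sh cm]
\draw[gray,dashed] (0,3)--(2,0)--(3,1)--(5,2)--(4,\yv)--(1,\yn)--cycle;
\draw (0,3)--(0,1)--(3,1) (5,2)--(-2.5,2)--(2,0) (0,3)--(4.2,3)--(5,2)
      (1,\yn)--(1,.8)--(2,0) (4,\yv)--(4,1.8)--(3,1);
\fill (0,3) circle(3pt) node[left]{$W$} (2,0) circle(3pt) node[below]{$S$}
      (3,1) circle(3pt) node[below right]{$U$} (5,2) circle(3pt) node[right]{$E$}
      (4,\yv) circle(3pt) node[above right]{$V$} (1,\yn) circle(3pt) node[above left]{$N$};
\end{scope}}
\draw (1,4)--(4.2,4)--(5,2) (4,5)--(2,5)--(2,0) (3,1)--(3,6.4)--(1,4);
\draw (14,4)--(10.8,4)--(10,3) (11,5)--(13,5)--(13,1) (12,0)--(12,6.4)--(14,4);
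\end{tikzpicture}
\caption{Tiles of type I (left) and type II (right) with their chords.}\label{fig:tiles}
\end{figure}

\begin{lemma}\label{lem:tile}
A tile of type I carries all its chords except $WV$. A tile of type II carries all its chords except $NE$.
\end{lemma}
\begin{proof}
For small $\eps>0$, place the bends as follows; see Fig.~\ref{fig:tiles}. Here $x^*$ is the abscissa of the apex for $WS$, and $y^*$ is the ordinate of the apex for $VN$.
\[
\begin{array}{l@{\quad}l@{\quad}l@{\quad}l}
\text{both types:}&WU\ (x_W,y_U)&ES\ (x^*-\eps,y_E)&WE\ (x_V+\eps,y_W)\\
&NS\ (x_N,y_U-\eps)&VU\ (x_V,y_E-\eps)\\
\text{type I:}&VS\ (x_S,y_V)&UN\ (x_U,y^*+\eps)&NE\ (x_V+\eps,y_N)\\
\text{type II:}&NU\ (x_U,y_N)&SV\ (x_S,y^*+\eps)&VW\ (x_N-\eps,y_V)
\end{array}
\]
The axis-parallel segments lie on distinct lines. The oblique segment of $ES$ passes just outside the bend of $WU$. That of $UN$ or $SV$ passes just outside the bend of $VS$ or $NU$, respectively. Every other oblique segment starts just beyond the last crossing of its chord. By Eq.~\ref{eq:tile}, no oblique segment is crossed. As $\eps\to0$, the outermost segments converge to the boundaries of the notches and spikes, which gives the required containment.\qed
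\end{proof}

The \emph{central heptagon} $p_1\dots p_7$ is given below. Its sides $p_1p_2$ and $p_3p_4$ have spikes, and the others have notches.
\[
\begin{array}{l|ccccccc}
i&1&2&3&4&5&6&7\\\hline
p_i&(-17,1)&(0,0)&(3,-1)&(4,4)&(6,6)&(-1,13)&(-9,5)\\
\text{apex for }p_ip_{i+1}&(-1,-1)&(3,0)&(5,1)&(4,6)&(4,6)&(-1,6)&(-9,4)
\end{array}
\]
It carries ten chords with the following bends. Again only axis-parallel segments cross.
\[
\begin{array}{l@{\quad}l@{\quad}l@{\quad}l}
p_7p_2\ (-9,0)&p_4p_2\ (4,0)&p_1p_3\ (5+\eps,1)&p_4p_1\ (-9-\eps,4)\\
p_7p_4\ (3+\eps,5)&p_5p_7\ (-1-\eps,6)&p_6p_1\ (-1,-1-\eps)\\
p_2p_6\ (0,6+\eps)&p_3p_6\ (3,6+\eps)&p_4p_6\ (4,6+\eps)
\end{array}
\]

The \emph{outer pentagon} $w_1\dots w_5$ has its five chords outside. Indices are modulo $5$. The last column gives the directions in which $w_jw_{j+2}$ leaves $w_j$ and $w_{j-1}w_{j+1}$ leaves $w_{j+1}$.
\[
\begin{array}{c|c@{\quad}c@{\quad}c}
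j&w_j&\text{bend of }w_{j-1}w_{j+1}&\text{directions}\\\hline
1&(2,0)&(23,-1)&(1,3),\ (3,-1)\\
2&(2,6)&(106,312)&(-2,1),\ (1,2)\\
3&(-40,20)&(-1042,528)&(-2,-3),\ (-3,2)\\
4&(-100,-100)&(-162,-163)&(1,-1),\ (-1,-1)\\
5&(0,-1)&(2,-202)&(1,0),\ (0,-1)
\end{array}
\]
The two segments of row $j$ cross at a right angle, and these five crossings are the only ones. We take the crossing of row $j$ as the apex for $w_jw_{j+1}$. Then the outer face has five notches and carries five chords. This remains true if we move the vertices slightly and keep the ten directions. It also remains true if we turn both directions of one row by the same small angle.

\subsubsection*{The graph.}
Let $k\ge8$. Put $s_{-3}=p_3$, $s_0=p_1$ and $u_0=p_2$. We attach the following hexagons to the heptagon, in the order listed. In the ring $R_1,\dots,R_5$ we abbreviate
\[
t_j=s_{k-4+j},\qquad r_j=u_{k-4+j},\qquad v_{j-1}=s_{k-8+j}\qquad(1\le j\le4),
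\]
whereas $v_4$ and $t_5$ are additional vertices.
\[
\begin{array}{l|c|cccccc}
&\text{type}&W&N&V&E&U&S\\\hline
H_1&\text{I}&p_3&p_4&p_5&s_{-2}&u_1&s_1\\
H_2&\text{I}&s_{-2}&p_5&p_6&s_{-1}&u_2&s_2\\
H_3&\text{II}&s_{-1}&p_6&p_7&p_1&u_3&s_3\\
H_i\ (4\le i<k)&\text{I}&s_{i-4}&u_{i-4}&s_{i-7}&s_{i-3}&u_i&s_i\\
H_k&\text{I}&s_{k-4}&u_{k-4}&s_{k-7}&v_4&u_k&s_k\\
R_j\ (1\le j\le4)&\text{II}&w_j&t_j&r_j&v_j&t_{j+1}&w_{j+1}\\
R_5&\text{I}&w_5&t_5&v_4&v_0&t_1&w_1
\end{array}
\]
Each hexagon is glued along a path of the current boundary. The result is a disk bounded by $w_1\dots w_5$, with $n=2k+16$ vertices and $3(k+5)+6$ edges.

Two faces share at most a vertex or a side, except for the following pairs, which share a path of two sides: the heptagon with each of $H_1,H_3,H_4$; $H_{i-4}$ with $H_i$; $H_{k-4+j}$ with $R_j$; and $R_4$ with $R_5$. In each pair, the ends of the path form the chord that Lemma~\ref{lem:tile} omits from the second face. So adding all carried chords gives a simple graph, with
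\[
3(k+5)+6+8(k+5)+10+5=11k+76=5.5n-12
\]
edges. It remains to place the vertices. We first allow some of the inequalities defining a tile to be equalities, and remove these at the end.

\subsubsection*{Placing the spiral.}
Let $\chi_i$ be the frame of $H_i$, and let $d_i$ be the unit vector along its negative $y$-axis. Put
\[
\chi_i=(4i-3)\cdot180^\circ/7\quad(i\le k-4),\qquad\chi_{k-3}=\chi_{k-7}+87^\circ.
\]
Let $\lambda$ be large; asymptotic notation refers to $\lambda\to\infty$ with $k$ fixed. By \emph{outer coordinates} we mean positively oriented Cartesian coordinates with the same origin, unit length $\lambda^{2k}$, and first axis along $d_{k-3}$. Choose the last three frames so that $d_{k-2},d_{k-1},d_k$ point along $(1,3),(-2,1),(-1,-1)$ in outer coordinates.

Modulo $360^\circ$, let $\alpha_i=\chi_i-\chi_{i-4}$ for $5\le i\le k$, and $\beta_i=\chi_{i-3}-\chi_i$ for $4\le i<k$. These equal $360^\circ/7$ for $i\le k-4$. Rounded, the last four $\alpha_i$ are $87^\circ,55.7^\circ,34.7^\circ,3.4^\circ$, and the last three $\beta_i$ are $15.9^\circ,47.1^\circ,68.1^\circ$. So all of them lie strictly between $0^\circ$ and $90^\circ$.

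In the coordinates of the heptagon, put $s_{-2}=(12,0)$ and $s_{-1}=(0,18)$. The \emph{axis} of $H_i$ is the line $x=x_V-1/\lambda$ of its frame, except that for $H_3$ it is $x=x_N+1/\lambda$. We successively place both $u_i$ and $s_i$ on the axis of $H_i$:
\begin{itemize}
\item For $i\le k-4$, their ordinates are $-\lambda^{2i-1}$ and $-\lambda^{2i}$.
\item The points $r_1,r_2,r_3$ have ordinate $-\lambda^{2k-1}$, and $t_1$ has ordinate $-2\lambda^{2k}$.
\item For $j=1,2,3$, we choose $t_{j+1}$ so that $t_jt_{j+1}$ is perpendicular to $t_jr_j$.
\item We put $v_4=t_1-(2,1)$ in outer coordinates. Then $r_4$ is the orthogonal projection of $v_4$ onto the axis of $H_k$.
\end{itemize}
In outer coordinates, $t_1,t_2,t_3,t_4,v_4$ converge to the five vertices of the outer pentagon, and $v_0,\dots,v_3$ converge to the origin.

\begin{lemma}\label{lem:spiral}
For large $\lambda$, every $H_i$ satisfies the inequalities of its type, except that $x_S=x_U$ and, in $H_k$, also $y_U=y_E$. The spikes of the heptagon and the spikes $VN$ of all $H_i$ fit.
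\end{lemma}
\begin{proof}
For $i\le4$, the inequalities among $W,N,V,E$ follow by comparing $\chi_i$ with the directions below, given in degrees. The last two entries for $H_4$ are limits.
\[
\begin{array}{c|r|rrrrr}
&\chi_i&WN&NV&VE&WE&WV\\\hline
H_1&25.7&78.7&45&-45&6.3\\
H_2&128.6&135&135&78.7&123.7\\
H_3&231.4&\ 258.7&225&\ 206.6&225&\ 235.3\\
H_4&334.3&356.6&\ 341.6&295.7&\ 295.7
\end{array}
\]
For $i\ge5$, we have $|W|\gg|N|\gg|V|+1$. In the frame of $H_i$, the directions of $W$ and $N$ from the origin tend to $(-\sin\alpha_i,-\cos\alpha_i)$. Also $|E|\gg|W|$, and the direction of $E$ tends to $(\sin\beta_i,-\cos\beta_i)$, or to that of $(1,-1)$ if $i=k$. Finally, $|S|\gg|U|\gg|E|$ for all $i<k$, and $y_E/y_S\to1/200$ in $H_k$. This gives the inequalities.

The apex for $VN$ lies at distance $1/\lambda$ from $V$ in direction $\chi_i+180^\circ$. In $H_3$, it lies instead at that distance from $N$ in direction $\chi_3$. For $i=1,2,3,4$, these directions are $205.7^\circ$, $308.6^\circ$, $231.4^\circ$, $154.3^\circ$. At the same vertices, the opposite notches of the heptagon span
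\[
(180^\circ,225^\circ),\quad(305.5^\circ,315^\circ),\quad(225^\circ,270^\circ),\quad(90^\circ,161.6^\circ).
\]
For $i\ge5$, the opposite notch is $UE$ of $H_{i-4}$. At $E$ it spans the directions from $\chi_{i-4}+180^\circ$ to $\chi_{i-4}+270^\circ-o(1)$, and its two sides there have length $\Omega(1)$. Since $0^\circ<\alpha_i<90^\circ$, the spike fits.

The notch $NW$ of $H_4$ is bounded by the rays from $p_1$ and $p_2$ in directions $-25.7^\circ$ and $244.3^\circ$. The apex $(-1,-1)$ is seen from these vertices in directions $-7.1^\circ$ and $225^\circ$, so it lies inside. For $H_1$, the rays from $p_3$ and $p_4$ have directions $25.7^\circ$ and $295.7^\circ$. The apex $(5,1)$ is seen in directions $45^\circ$ and $288.4^\circ$, so it lies inside as well.\qed
\end{proof}

\subsubsection*{Placing the ring.}
Let the negative $x$-axes of $R_1,\dots,R_5$ point along
\[
(1,0),\quad(1,3),\quad(-2,1),\quad(-1,-1),\quad(1,-2)
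\]
in outer coordinates. Cyclically, each frame arises from the previous one by a counterclockwise turn of less than $90^\circ$. For $j\le4$, the frame of $R_j$ is that of $H_{k-4+j}$ turned counterclockwise by $90^\circ$. For the moment, put $t_5=v_4$. Then $t_{j+1}$ lies vertically below $t_j$ in the frame of $R_j$, for all $j$ modulo $5$.

\begin{lemma}\label{lem:WS}
For large $\lambda$, the spike $WS$ of every $H_i$ fits.
\end{lemma}
\begin{proof}
For $i\le k-4$, the opposite notch is $EV$ of $H_{i+3}$. For the last four tiles, it is $UE$ of $R_5,R_1,R_2,R_3$, respectively; these notches do not depend on the points $w_j$. Let $A$ be the apex of this notch and $Z$ the apex of the spike. We use the labels and the frame of $H_i$, and put $\Delta=x_S-x_W$.

The angle $AWS$ tends to $\beta_{i+3}$, or to the angle between consecutive frames of the ring. So its limit lies strictly between $0^\circ$ and $90^\circ$. The length $|AW|$ is $\Theta(1)$ for $i=1$, it is $\Theta(\lambda^{2i-3})$ for $2\le i\le k-4$, and it is $\Omega(\lambda^{2k-1})$ otherwise. As $\Delta=O(1+\lambda^{2i-8})$, we get $\Delta=O(|AW|)$. Moreover, $\Delta=O(y_W-y_E)$ and
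\begin{equation}\label{eq:apex}
y_Z=y_E,\qquad x_W-x_Z=(x_S-x_W)\,\frac{y_E-y_U}{y_U-y_S}.
\end{equation}
Hence $x_W-x_Z=o(\Delta)$, and the angle $ZWS$ tends to $0$. For $i<k$, we have $|WZ|=o(|WS|)$, and $Z$ has distance $o(\Delta)$ from the line $WS$. For $i=k$, we have $|WZ|/|WS|\to1/200$, and that distance is at most $\Delta=o(|AW|)$.

Write $Z-W=\mu(S-W)+\nu(A-W)$. The points $Z$ and $A$ lie on the same side of $WS$. The estimates give $0<\nu=o(1)$ and $0<\mu\le1/200+o(1)$. So $Z$ is interior to the notch.\qed
\end{proof}

Now fix a large $\lambda$. For small $\eta>0$, put
\[
(\ell_4,\ell_3,\ell_2,\ell_1,\ell_5)=(\eta,\eta^2,\eta^3,\eta^4,\eta^5).
\]
Place $w_{j+1}$ at distance $\ell_{j+1}$ vertically below $t_{j+1}$ in the frame of $R_j$. In the frame of $R_{j+1}$, it then lies slightly to the left of and below $t_{j+1}$. In outer coordinates, $w_1\dots w_5$ is a small perturbation of the outer pentagon, and we give it the ten directions listed above.

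For $j\le4$, the point $v_j$ lies to the right of the axis of $H_{k-4+j}$, and hence below $t_jr_j$ in the frame of $R_j$. In $R_5$, the origin lies to the right of the vertical segment $v_4t_1$, at a height strictly between its ends. It follows that the $R_j$ satisfy the inequalities of their types, apart from these equalities:
\[
\begin{array}{l@{\qquad}l}
R_1,R_2,R_3:&x_N=x_S=x_U,\quad y_V=y_N;\\
R_4:&x_S=x_U=x_V=x_E,\quad y_U=y_E,\quad y_V=y_N;\\
R_5:&x_N=x_S=x_U=x_V,\quad y_N=y_V.
\end{array}
\]

Consider the spike $WS$ of $R_j$, with apex $Z$. For $j\ne4$, Eq.~\ref{eq:apex} gives $x_W-x_Z=O(\ell_j/\ell_{j+1})=O(\eta)$. As $\eta\to0$, the point $Z$ therefore approaches an interior point of the segment $t_jt_{j+1}$, while staying on the outer side of $w_jw_{j+1}$. Fix $\eta$ so small that these four spikes fit into the notches of the outer face.

For $j=4$, we have $Z=(x_W,y_E)$, and the outer notch has apex $(x_W,y_S)$. So $Z$ lies in the relative interior of a side of that notch. Turn both directions in row $4$ of the pentagon slightly clockwise. Then this spike fits too.

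\subsubsection*{Removing the equalities.}
Strict inequalities and the fitting of spikes are open conditions. We make the following moves in order, each small enough to preserve all such conditions obtained so far. Whenever $t_j$ moves, $w_j$ is translated with it.
\begin{enumerate}
\item Slide $t_4$ towards $r_4$, then $t_3$ towards $r_3$, and then $t_2$ towards $r_2$. This gives $x_N<x_S=x_U$ in $R_3$, $R_2$ and $R_1$.

\item Slide $r_4$ towards $t_4$ by a small distance $c$. This gives $y_U<y_E$ in $H_k$. Put $t_5=v_4+(-2c,-8c)$ in the frame of $R_4$. Now $x_U<x_V<x_E$ and $y_U<y_E$ hold in $R_4$. The frame of $R_5$ is that of $R_4$ turned by $\arctan3$, and $t_5v_4$ has slope $4$ in the latter. So $x_N<x_V$ and $y_N<y_V$ hold in $R_5$.

\item Slide $t_1$ away from $r_1$. This gives $x_N<x_S=x_U<x_V$ in $R_5$. The apex for $VN$ of $R_5$ is now $(x_U,y_V)$. It lies very close to $v_4$, in direction $(-1,-3)$ of the frame of $R_4$. The notch $UE$ of $R_4$ is spanned at $v_4$ by $(-c,0)$ and $(-2c,-8c)$, so this spike fits.

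\item Move every $u_i$ with $i\ge1$ slightly to the right in the frame of $H_i$. Now every $H_i$ is a tile, and $y_V<y_N$ holds in $R_1,\dots,R_4$. For $j\le4$, the point $(x_U,y_N)$ of $R_j$ lies on the axis of $H_{k-4+j}$, strictly between $t_j$ and the apex of the notch $SU$. Turn the frame of $R_j$ clockwise by a still smaller amount. This moves the point into the interior of that notch.

\item For each $j$, move $w_{j+1}$ parallel to the $x$-axis of $R_j$ so that $x_U-x_S$ is positive and very small. The required move is as small as we wish if the turn in Step~4 is. As $x_U-x_S\to0$, the apex for $VN$ tends to the point considered in Step~3 or~4. So all five spikes $VN$ of the ring fit.
\end{enumerate}

Now all hexagons are tiles and all spikes fit. We check that the straight-line drawing is plane. Extend it to a map of the disk that is a homeomorphism on each face. All inner faces, and the boundary of the disk, are drawn as simple counterclockwise polygons. By adding winding numbers, a generic point is covered once if it lies inside the pentagon, and not at all otherwise. The map is open at interior points of the disk: adjacent faces lie on opposite sides of their common edge, and the angles at an inner vertex sum to a positive multiple of $2\pi$. Hence the map is injective. Lemma~\ref{lem:glue} now proves Theorem~\ref{thm:lower} for all even $n\ge32$.

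\subsubsection*{An odd number of vertices.}
The edge $p_5s_{-2}$ is the side $EV$ of $H_1$ and the side $NW$ of $H_2$, so it has no spike. Subdivide it by the vertex $z=(6.5,5.5)$.

In $H_1$ we have $x_V<x_z<x_E$ and $y_N<y_z<y_V$. Move the bends of $WE$ and $NE$ to the abscissa $x_z+\eps$. Add the chord $zN$ with bend $(x_S-\eps,y_z)$ and the chord $zU$ with bend $(x_z,y_E-\eps)$. The notches $UE$, $Ez$ and $zV$ get the apexes $(x_z,y_E)$, $(x_z,y_N)$ and $(x_V,y_z)$. The notch $UE$ keeps its angle at $E$, and its sides still have length $\Omega(1)$. So the spike of $H_5$ still fits for large $\lambda$.

In $H_2$ we have $x_W<x_z<x_N$ and $y_W<y_z<y_N$. Add the chord $zE$ with bend $(x_V+\eps,y_z)$ and the chord $zS$ with bend $(x_z,y_U-\eps)$. The notches $Nz$ and $zW$ get the apexes $(x_N,y_z)$ and $(x_z,y_W)$.

In both faces the oblique segments remain uncrossed, so Lemma~\ref{lem:glue} applies again. We have gained one vertex and five edges, and the graph is still simple. For odd $n\ge33$, it has $5.5(n-1)-12+5=\lfloor5.5n\rfloor-12$ edges. This completes the proof of Theorem~\ref{thm:lower}.\qed

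\section{Conclusions}\label{sec:conclusions}

By Theorems~\ref{thm:upper} and~\ref{thm:lower}, the maximum number of edges of a $1$-bend RAC graph with $n\ge32$ vertices is $\lfloor5.5n\rfloor-12$. Some threshold on $n$ is necessary, since this value exceeds $\binom n2$ for $3\le n\le9$. We have not optimized the threshold, and we do not determine the maximum for smaller $n$. It would also be interesting to characterize the extremal graphs, and to decide whether they can be recognized efficiently or drawn in polynomial area.

\end{document}
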